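\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\ree}{{\mathbb{R}^{n+1}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lmu}{\mathrm{L}^2_\mu}
\newcommand{\Emu}{\mathrm{E}_\mu}
\newcommand{\gradx}{\nabla_x}
\newcommand{\divx}{\operatorname{div}_x}
\newcommand{\dhalf}{D_t^{1/2}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dom}{\mathsf{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

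\title[The weighted parabolic Kato estimate without stopping times]
{The weighted parabolic Kato square root estimate\\ without stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the square root estimate of Ataei, Egert and
Nystr\"om for parabolic operators whose complex coefficients are measurable
in all variables and degenerate like a spatial $A_2$-weight. The Carleson
measure estimate, with its decomposition into cones and its stopping time
argument, is replaced by a matrix Riccati recursion along Gaussian averages.
Test functions bound the solution of this recursion from below, and its
trace then makes the square function telescope. As the averages are smooth,
dyadic cubes and weighted Poincar\'e inequalities also disappear from the
proof.
\end{abstract}

\maketitle

\section{Introduction and main result}

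Let $w=w(x)$ be a Muckenhoupt $A_2$-weight on $\R^n$, and let $A=A(x,t)$ be a
measurable complex matrix on $\R^n\times\R$ such that $w^{-1}A$ is bounded and
uniformly elliptic. This paper is concerned with the operator
\[
  \cH u=\partial_t u-w^{-1}\divx(A\gradx u)
\]
in $\Lmu=\mathrm{L}^2(\ree,\mu)$, where $\mathrm{d}\mu=w(x)\dd x\dd t$. Its
energy space $\Emu$ consists of the functions in $\Lmu$ whose spatial gradient
and half-order time derivative belong to $\Lmu$. Precise definitions follow in
Sections~\ref{sec:prelim} and~\ref{sec:operator}. Our aim is a new proof of
the following result of Ataei, Egert and Nystr\"om \cite{AtEN}.

\begin{thm}\label{thm:Kato}
The accretive sesquilinear form \eqref{eq:form} on $\Emu$ defines $\cH$ as a
maximal accretive operator in $\Lmu$. Its maximal accretive square root
satisfies $\dom(\sqrt{\cH})=\Emu$ and
\[
  \|\sqrt{\cH}\,u\|_{\Lmu}\sim\|\gradx u\|_{\Lmu}+\|\dhalf u\|_{\Lmu}
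  \qquad(u\in\Emu).
\]
The implicit constants depend only on $n$, the ellipticity constants of $A$
and $[w]_{A_2}$.
\end{thm}

The elliptic Kato problem was solved by Auscher, Hofmann, Lacey, McIntosh and
Tchamitchian \cite{AHLMcT}, and its $A_2$-weighted version by Cruz-Uribe and
Rios \cite{CUR}. For $w=1$, Theorem~\ref{thm:Kato} is due to Nystr\"om
\cite{N1} if $A$ is independent of $t$, and to Auscher, Egert and Nystr\"om
\cite{AuEN} in general. The second-order proof in \cite{AtEN} is the simplest
earlier one that we know. It follows \cite{AHLMcT} in reducing the problem to
a Carleson measure estimate. To prove that estimate, one covers $\IC^n$ by
narrow cones, runs a stopping time argument for each cone, and absorbs the
contribution of the stopping cubes. The recent extensions \cite{Haardt,N2}
also proceed through a Carleson measure estimate.

We replace this part of the proof by linear algebra. Let $P_\lambda$ be the
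Gaussian average at the dyadic parabolic scale $\lambda$, and write
$P_{2\lambda}=\Pi_\lambda P_\lambda$. Standard reductions leave us with the
inequality
\begin{equation}\label{eq:intro}
  \sum_\lambda\int_\ree \Gamma_\lambda P_\lambda F\cdot
  \overline{P_\lambda F}\dd x\dd t\lesssim\|F\|_{\Lmu}^2
\end{equation}
for certain matrices $\Gamma_\lambda(x,t)\ge0$. We define positive matrices by
\begin{equation}\label{eq:intro-riccati}
  W_{2\lambda}=\Pi_\lambda\big((W_\lambda^{-1}+\Gamma_\lambda)^{-1}\big),
\end{equation}
starting from $(P_{\lambda}w^{-1})I$ at a small scale. By convexity, the
quadratic form of $W_\lambda^{-1}$ at a vector $\eta$ is a lower bound for the
cost of any field with average $\eta$. Here the cost is the squared norm plus
the part of \eqref{eq:intro} below the scale $\lambda$, per unit volume. A
single test function, aimed at the worst eigenvector, therefore keeps
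$W_\lambda$ comparable to $(P_\lambda w^{-1})I$. It follows that each step of
\eqref{eq:intro-riccati} lowers the trace by a definite multiple of
$\tr\Gamma_\lambda$, and \eqref{eq:intro} becomes a telescoping sum. This
simplifies the proof in three ways.

\begin{itemize}
\item There are no cones, no stopping cubes and no a priori bound to be
removed. Carleson's lemma is not needed either, since we obtain
\eqref{eq:intro} directly.
\item The recursion works with smooth averages. Hence we need neither the
square function estimate that compares smooth and dyadic averages, nor the
$A_\infty$-estimate near the boundary of a cube that serves to compute dyadic
averages of test functions.
\item The principal part approximation is one application of the triangle
inequality in an exponentially weighted norm. It requires no decomposition
into annuli and no Poincar\'e inequality.
\end{itemize}

Several ingredients are borrowed. The definition of $\cH$ rests on Kaplan's
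hidden coercivity \cite{Kaplan}, as used in \cite{AE,AtEN}. The reduction to a
quadratic estimate and the separate treatment of space and time follow
\cite{N1,AtEN}. Exponential weights are the classical tool for off-diagonal
bounds \cite{Davies}, freezing an average to extract a principal part goes
back to Coifman and Meyer \cite{CM}, and our test functions are a Gaussian
variant of those in \cite{AHLMcT}. The final telescoping step is the Bellman
function proof of the Carleson embedding theorem of Nazarov, Treil and Volberg
\cite{NTV}. Bellman functions were combined with heat extensions in \cite{PV},
and the convexity in Lemma~\ref{lem:convex} is familiar from matrix-weighted
embedding theorems \cite{CT}. Recursions such as \eqref{eq:intro-riccati} are
standard in linear filtering and control \cite{Kalman}. What appears to be new
is the use of such a recursion to pass from test functions to
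\eqref{eq:intro}.

We use no result of \cite{AtEN}. Apart from textbook functional analysis, we
quote Muckenhoupt's maximal theorem, the weighted Littlewood--Paley inequality
\eqref{eq:LPx} and McIntosh's quadratic estimate \eqref{eq:McIntosh}.
Sections~\ref{sec:prelim}--\ref{sec:principal} contain the reduction to
\eqref{eq:intro}, and Section~\ref{sec:proof} contains the new argument.

\section{Preliminaries and basic assumptions}\label{sec:prelim}

Points of $\ree$ are written $z=(x,t)$, and $\mathrm{d}z$ is Lebesgue measure.
The norm and inner product of $\Lmu$ are $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$, also for vector-valued functions. For a Hermitian
matrix $M$ we put $M[\xi]\coloneqq M\xi\cdot\overline{\xi}$. Kernels $\phi$ on
$\ree$ and $\psi$ on $\R^n$ are dilated according to
\[
  \phi_\lambda(x,t)\coloneqq\lambda^{-n-2}\phi(x/\lambda,t/\lambda^2),
  \qquad
  \psi_\lambda(x)\coloneqq\lambda^{-n}\psi(x/\lambda).
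\]
All sums in $\lambda$ or $\nu$ run over $\Lambda\coloneqq\{2^k:k\in\mathbb Z\}$.

\subsection{The coefficients}
We set $a\coloneqq w^{-1}A$ and assume that, for some $c_1,c_2>0$,
\[
  \Re(a(z)\xi\cdot\overline\xi)\ge c_1|\xi|^2,\qquad |a(z)\xi|\le c_2|\xi|
  \qquad(z\in\ree,\ \xi\in\IC^n).
\]
A constant is structural if it depends only on $n$, $c_1$, $c_2$ and
$[w]_{A_2}$. The constants implicit in $\lesssim$ and $\sim$ are structural.

\subsection{The weight}
We assume that $[w]_{A_2}\coloneqq\sup_Q|Q|^{-2}w(Q)\,w^{-1}(Q)$ is finite,
where $Q$ ranges over the cubes in $\R^n$ and $w^{\pm1}(Q)=\int_Qw^{\pm1}\dd x$.
Since $|Q|^2\le w(Q)\,w^{-1}(Q)$, we have for $R\ge1$ that
\[
  w(RQ)\le\frac{[w]_{A_2}|RQ|^2}{w^{-1}(Q)}\le[w]_{A_2}R^{2n}w(Q),
\]
and the same is true of $w^{-1}$. In particular, Schwartz functions are square
integrable against $w$ and $w^{-1}$, and $\Lmu$ embeds continuously into the
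tempered distributions.

Call $\phi\ge0$ admissible if $\int_\R\phi(x,t)\dd t\lesssim(1+|x|)^{-2n-1}$.
Let $Q$ have center $x$ and sidelength $\lambda$. Summing the last display
over $R=2^j$, we see that $(\phi_\lambda*w^{\pm1})(x,t)\lesssim
w^{\pm1}(Q)/|Q|$. Consequently, for admissible $\phi$ and $\tilde\phi$,
\begin{equation}\label{eq:A2}
  (\phi_\lambda*w)(z)\,(\tilde\phi_\lambda*w^{-1})(z)\lesssim1
  \qquad(z\in\ree,\ \lambda>0).
\end{equation}

\subsection{The energy space}
Let $\dhalf$ and $H_t$ be the Fourier multipliers in $t$ with symbols
$|\tau|^{1/2}$ and $\ii\sgn\tau$, and put $\ID\coloneqq(\gradx,\dhalf)$. The
space
\[
  \Emu\coloneqq\{u\in\Lmu:\gradx u,\ \dhalf u\in\Lmu\}
\]
is a Hilbert space for the norm $(\|u\|^2+\|\ID u\|^2)^{1/2}$. It contains
$\mathrm C_0^\infty(\ree)$ and is therefore dense in $\Lmu$. As $w$ does not
depend on $t$, Plancherel's theorem in $t$ holds in $\Lmu$. Thus $H_t$ is
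unitary and skew-adjoint, and it commutes with $\ID$.

If $r$ is a real, bounded Lipschitz function on $\ree$ and $u\in\Emu$, then
$ru\in\Emu$ and
\begin{equation}\label{eq:parts}
  \Re\langle H_t\dhalf u,\dhalf(ru)\rangle
  =-\frac12\int_\ree|u|^2\,\partial_tr\dd\mu.
\end{equation}
Indeed, the product rule takes care of $\gradx(ru)$. For fixed $x$,
multiplication by $r(x,\cdot)$ is bounded on $\mathrm L^2(\R)$ and
$\mathrm H^1(\R)$, hence on $\mathrm H^{1/2}(\R)$, uniformly in $x$. The
one-variable version of \eqref{eq:parts} is an integration by parts on
$\mathrm H^1(\R)$ and extends to $\mathrm H^{1/2}(\R)$ by density. It remains
to integrate against $w\dd x$.

\section{The parabolic operator}\label{sec:operator}

We define $\cH$ as a map from $\Emu$ to its antidual $\Emu^*$ by
\begin{equation}\label{eq:form}
  (\cH u)(v)\coloneqq B(u,v)\coloneqq
  \langle a\gradx u,\gradx v\rangle+\langle H_t\dhalf u,\dhalf v\rangle.
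\end{equation}
Its part in $\Lmu$ has domain $\dom(\cH)\coloneqq\{u\in\Emu:\cH u\in\Lmu\}$.
We have $\Re B(u,u)\ge0$ because $H_t$ is skew-adjoint.

\subsection{Maximal accretivity and resolvent estimates}
Let $\delta\coloneqq c_1/(1+c_2)$. The operator $J\coloneqq1+\delta H_t$ is an
isomorphism of $\Emu$, and expanding the products gives Kaplan's relations
\begin{equation}\label{eq:Kaplan}
  \Re\langle u,Ju\rangle=\|u\|^2,\qquad
  \Re B(u,Ju)\ge\delta\|\ID u\|^2\qquad(u\in\Emu).
\end{equation}
The Lax--Milgram lemma applies to $\langle u,Jv\rangle+\lambda^2B(u,Jv)$ for
each $\lambda>0$. It yields the bounded inverse
\[
  \cE_\lambda\coloneqq(1+\lambda^2\cH)^{-1}:\Emu^*\to\Emu.
\]

\begin{lem}\label{lem:resolvent}
The part of $\cH$ in $\Lmu$ is injective and maximal accretive, and
$\dom(\cH)$ is dense in $\Emu$. Each $\cE_\lambda$ is a contraction on $\Lmu$,
and
\begin{equation}\label{eq:resolvent}
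  \lambda^{-1}\|f-\cE_\lambda f\|+\|\ID\cE_\lambda f\|\lesssim\|\ID f\|
  \qquad(f\in\Emu,\ \lambda>0).
\end{equation}
\end{lem}

\begin{proof}
The operator $\cH$ is accretive and $1+\lambda^2\cH$ maps $\dom(\cH)$ onto
$\Lmu$. Hence $\cH$ is maximal accretive and $\cE_\lambda$ is a contraction,
see \cite[Sec.~V.3.10]{Kato}. If $\cH u=0$, then $\dhalf u=0$ by
\eqref{eq:Kaplan}, and so $u=0$.

For $u\coloneqq f-\cE_\lambda f$ we have $(1+\lambda^2\cH)u=\lambda^2\cH f$.
Testing with $Ju$ gives
\[
  \|u\|^2+\delta\lambda^2\|\ID u\|^2\lesssim\lambda^2\|\ID f\|\,\|\ID u\|,
\]
which implies \eqref{eq:resolvent}. By \eqref{eq:resolvent}, the functions
$\cE_\lambda f\in\dom(\cH)$ tend to $f$ weakly in $\Emu$ as $\lambda\to0$.
Thus the subspace $\dom(\cH)$ is dense.
\end{proof}

The reflection $t\mapsto-t$ turns the adjoint form $\overline{B(v,u)}$ into
the form \eqref{eq:form} with coefficients $A^*(x,-t)$. The operator
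associated with the adjoint form is therefore maximal accretive. It is
contained in $\cH^*$ and hence equal to it. So $\cH^*$ is, up to this
reflection, an operator of the same class as $\cH$.

\subsection{An off-diagonal estimate}
For $F\in(\Lmu)^n$ we put
$\cU_\lambda F\coloneqq-\lambda\cE_\lambda w^{-1}\divx(AF)$. This means that
$u=\cU_\lambda F\in\Emu$ solves
\begin{equation}\label{eq:U}
  \langle u,v\rangle+\lambda^2B(u,v)=\lambda\langle aF,\gradx v\rangle
  \qquad(v\in\Emu).
\end{equation}
Let $\kappa\coloneqq\min\{1,\sqrt{c_1}/c_2\}/2$, and let $\rho$ be the
multiple of $e^{-\kappa|z|}$ that has integral $1$ on $\ree$. We use the
localized norms
\[
  \|F\|_{\lambda,z}^2\coloneqq\int_\ree\rho_\lambda(z-z')|F(z')|^2\dd\mu(z'),
  \qquad\text{for which}\qquad
  \int_\ree\|F\|_{\lambda,z}^2\dd z=\|F\|^2.
\]

\begin{lem}\label{lem:local}
For all $\lambda>0$, $z\in\ree$ and $F\in(\Lmu)^n$,
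\[
  \|\cU_\lambda F\|_{\lambda,z}\lesssim\|F\|_{\lambda,z}.
\]
\end{lem}

\begin{proof}
The function $r\coloneqq\rho_\lambda(z-\cdot)$ satisfies
$\lambda|\gradx r|\le\kappa r$ and $\lambda^2|\partial_tr|\le\kappa r$ almost
everywhere. Put $X\coloneqq\|u\|_{\lambda,z}$ and
$Y\coloneqq\lambda\|\gradx u\|_{\lambda,z}$, where $u=\cU_\lambda F$. Taking
$v=ru$ in \eqref{eq:U} and using \eqref{eq:parts} for the real part, we obtain
\[
  X^2+c_1Y^2\le\frac\kappa2X^2+c_2\kappa XY+c_2\|F\|_{\lambda,z}(Y+\kappa X).
\]
By the choice of $\kappa$, the first two terms on the right add up to at most
half of the left-hand side. Hence $X+Y\lesssim\|F\|_{\lambda,z}$.
\end{proof}

For fixed $\lambda$, the norms $\|\cdot\|_{\lambda,z}$ with different $z$ are
equivalent. The weighted $\mathrm L^2$-space that they define contains the
constants, and it contains $\Lmu$ as a dense subspace. We extend $\cU_\lambda$
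to this space by continuity. Lemma~\ref{lem:local} remains valid for the
extension, and $\cU_\lambda\xi$ is now defined for $\xi\in\IC^n$.

\section{Weighted Littlewood--Paley estimates}\label{sec:LP}

Our averaging operators are
\[
  S_\lambda\coloneqq e^{\lambda^2\Delta_x},\qquad
  T_\lambda\coloneqq e^{\lambda^4\partial_t^2},\qquad
  P_\lambda\coloneqq S_\lambda T_\lambda.
\]
Thus $S_\lambda$ is convolution in $x$ with $g_\lambda$, where
$g(x)=(4\pi)^{-n/2}e^{-|x|^2/4}$, and $P_\lambda$ is convolution with
$p_\lambda$, where $p(z)=(4\pi)^{-(n+1)/2}e^{-|z|^2/4}$. For $F\in\Lmu$, the
integral defining $P_\lambda F$ converges absolutely at every point.

The $T_\lambda$ and the translations in $t$ are contractions on $\Lmu$. The
$S_\lambda$ are dominated by the Hardy--Littlewood maximal operator in $x$,
which is bounded on $\mathrm L^2(\R^n,w\dd x)$ by Muckenhoupt's theorem
\cite[Ch.~V]{Stein}. Hence they are uniformly bounded on $\Lmu$ and tend
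strongly to the identity as $\lambda\to0$. All these operators commute with
$\ID$.

We use one classical square function estimate in each variable. If $\psi$ is a
Schwartz function on $\R^n$ with integral $0$, then
\begin{equation}\label{eq:LPx}
  \sum_\lambda\|\psi_\lambda*_xF\|^2\lesssim N(\psi)^2\|F\|^2,\qquad
  N(\psi)\coloneqq\sup_x\,(1+|x|)^{n+2}(|\psi|+|\nabla\psi|).
\end{equation}
This is the weighted Littlewood--Paley inequality on $\R^n$, integrated in
$t$. It is the $\mathrm L^2(w)$-bound for the $\ell^2$-valued
Calder\'on--Zygmund kernel $(\psi_\lambda)_{\lambda\in\Lambda}$, whose
standard constants are controlled by $N(\psi)$; see \cite[Ch.~V]{GR} or
\cite{RRT}. Next, let $\cM_\lambda$ be the multiplier in $t$ with symbol
$m(\lambda^2\tau)$, where $|m(\tau)|\le K\min\{|\tau|,|\tau|^{-1}\}^{1/2}$.
Plancherel's theorem gives
\begin{equation}\label{eq:LPt}
  \sum_\lambda\|\cM_\lambda F\|^2\lesssim K^2\|F\|^2.
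\end{equation}

\begin{lem}\label{lem:LP}
For all $f\in\Emu$ and $F\in\Lmu$,
\begin{align}
  \sum_\lambda\Big(\|\lambda\partial_tP_\lambda f\|^2
  +\|\lambda^{-1}(f-P_\lambda f)\|^2\Big)&\lesssim\|\ID f\|^2,
  \label{eq:LP1}\\
  \sum_\lambda\int_\ree\|P_\lambda F-P_\lambda F(z)\|_{\lambda,z}^2\dd z
  &\lesssim\|F\|^2.\label{eq:LP2}
\end{align}
\end{lem}

\begin{proof}
Both $\lambda\partial_tP_\lambda f$ and $\lambda^{-1}S_\lambda(1-T_\lambda)f$
have the form $S_\lambda\cM_\lambda\dhalf f$, with
$m(\tau)=\ii\tau|\tau|^{-1/2}e^{-\tau^2}$ and
$m(\tau)=|\tau|^{-1/2}(1-e^{-\tau^2})$, respectively. They are controlled by
\eqref{eq:LPt}. Since $1-P_\lambda=(1-S_\lambda)+S_\lambda(1-T_\lambda)$, it
remains for \eqref{eq:LP1} to treat $1-S_\lambda$. The heat equation gives
$g_1-g_{1/2}=\divx\psi$, where $\psi\coloneqq\int_{1/2}^12s\gradx g_s\dd s$ is
a Schwartz vector field with integral $0$. Therefore
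\[
  \lambda^{-1}(S_\lambda-1)f
  =\lambda^{-1}\sum_{\nu\le\lambda}(S_\nu-S_{\nu/2})f
  =\sum_{\nu\le\lambda}\frac\nu\lambda\sum_{j=1}^n\psi^j_\nu*_x\partial_{x_j}f.
\]
Young's inequality for sequences and \eqref{eq:LPx} complete the proof of
\eqref{eq:LP1}.

By a change of variables, the left-hand side of \eqref{eq:LP2} equals
\[
  \int_\ree\rho(y,s)\sum_\lambda
  \|P_\lambda F-P_\lambda F(\cdot+\lambda y,\cdot+\lambda^2s)\|^2\dd y\dd s.
\]
We shift first in $t$ and then in $x$. The first increment is
$S_\lambda\cM_\lambda F$ with $m(\tau)=(1-e^{\ii s\tau})e^{-\tau^2}$, for which
$K\lesssim|s|$. The second is a time translate of
$T_\lambda(\psi_\lambda*_xF)$, now with $\psi=g-g(\cdot+y)$, for which
$N(\psi)\lesssim(1+|y|)^{n+2}$. By \eqref{eq:LPx} and \eqref{eq:LPt}, the
inner sum is $\lesssim(1+|y|+|s|)^{2n+4}\|F\|^2$. This is integrable against
$\rho$.
\end{proof}

\section{Reduction to a quadratic estimate}\label{sec:reduction}

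Let $\Theta_\lambda\coloneqq\lambda\cH\cE_\lambda=\lambda^{-1}(1-\cE_\lambda)$.
We show that Theorem~\ref{thm:Kato} follows once we know, for every operator
$\cH$ in our class, that
\begin{equation}\label{eq:QE}
  \sum_\lambda\|\Theta_\lambda f\|^2\lesssim\|\ID f\|^2\qquad(f\in\Emu).
\end{equation}

Like every injective maximal accretive operator in a Hilbert space, $\cH$
satisfies McIntosh's estimate
\begin{equation}\label{eq:McIntosh}
  \|\sqrt\cH f\|^2\sim\int_0^\infty\|s\cH(1+s^2\cH)^{-1}f\|^2\,\frac{\mathrm ds}s
  \qquad(f\in\dom(\cH))
\end{equation}
with absolute constants; see \cite{Mc} or
\cite[Thms.~7.1.7 and 7.3.1]{Haase}. Moreover,
$(\sqrt\cH)^*=\sqrt{\cH^*}$, and $\dom(\cH)$ is a core for the closed operator
$\sqrt\cH$, see \cite[Sec.~V.3.11]{Kato}.

If $\lambda\le s\le2\lambda$ and $\theta\coloneqq\lambda^2/s^2$, then
$\cH\cE_s=(\theta+(1-\theta)\cE_s)\cH\cE_\lambda$, so that
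$\|\Theta_sf\|\le2\|\Theta_\lambda f\|$. Hence \eqref{eq:QE} and
\eqref{eq:McIntosh} give
\[
  \|\sqrt\cH f\|\lesssim\|\ID f\|
\]
for $f\in\dom(\cH)$. As $\dom(\cH)$ is dense in $\Emu$, we conclude that
$\Emu\subset\dom(\sqrt\cH)$ and that this bound holds on $\Emu$. The same
applies to $\cH^*$. For $f\in\dom(\cH)$, \eqref{eq:Kaplan} now yields
\[
  \delta\|\ID f\|^2\le|\langle\cH f,Jf\rangle|
  =|\langle\sqrt\cH f,\sqrt{\cH^*}Jf\rangle|
  \lesssim\|\sqrt\cH f\|\,\|\ID f\|.
\]
Since $\dom(\cH)$ is a core, it follows that $\dom(\sqrt\cH)\subset\Emu$ and
that $\|\ID f\|\lesssim\|\sqrt\cH f\|$ on $\dom(\sqrt\cH)$. Together with
Lemma~\ref{lem:resolvent}, this is Theorem~\ref{thm:Kato}.

\section{Principal part approximation}\label{sec:principal}

We define positive semidefinite $n\times n$ matrices $\Gamma_\lambda(z)$,
depending continuously on $z$, and seminorms $q_\lambda$ on $(\Lmu)^n$ by
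\[
  \Gamma_\lambda(z)[\xi]\coloneqq\|\cU_\lambda\xi\|_{\lambda,z}^2,\qquad
  q_\lambda(F)^2\coloneqq\int_\ree\Gamma_\lambda(z)[P_\lambda F(z)]\dd z.
\]
We also put $\sigma_\lambda\coloneqq P_\lambda w^{-1}$. Lemma~\ref{lem:local}
and \eqref{eq:A2} show that
\begin{equation}\label{eq:Gamma}
  \Gamma_\lambda[\xi]\lesssim(\rho_\lambda*w)|\xi|^2
  \lesssim\sigma_\lambda^{-1}|\xi|^2.
\end{equation}

\begin{prop}\label{prop:principal}
For all $f\in\Emu$,
\[
  \sum_\lambda\big|\,\|\Theta_\lambda f\|-q_\lambda(\gradx f)\big|^2
  \lesssim\|\ID f\|^2.
\]
\end{prop}

\begin{proof}
Put $G\coloneqq P_\lambda\gradx f=\gradx P_\lambda f$. Since
$P_\lambda f\in\Emu$ and $\partial_tP_\lambda f\in\Lmu$, we have
\[
  \Theta_\lambda P_\lambda f=\lambda\cE_\lambda\cH P_\lambda f
  =\lambda\cE_\lambda\partial_tP_\lambda f+\cU_\lambda G.
\]
As $\cE_\lambda$ is a contraction, this gives
\[
  \|\Theta_\lambda f-\cU_\lambda G\|
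  \le2\|\lambda^{-1}(f-P_\lambda f)\|+\|\lambda\partial_tP_\lambda f\|.
\]
For each $z$, the triangle inequality and Lemma~\ref{lem:local} yield
\[
  \big|\,\|\cU_\lambda G\|_{\lambda,z}-\Gamma_\lambda(z)[G(z)]^{1/2}\big|
  \le\|\cU_\lambda(G-G(z))\|_{\lambda,z}\lesssim\|G-G(z)\|_{\lambda,z}.
\]
Taking norms in $\mathrm L^2(\mathrm dz)$, we find
\[
  \big|\,\|\cU_\lambda G\|-q_\lambda(\gradx f)\big|^2
  \lesssim\int_\ree\|G-G(z)\|_{\lambda,z}^2\dd z.
\]
Both errors are square summable by Lemma~\ref{lem:LP}.
\end{proof}

\section{Proof of Theorem~\ref{thm:Kato}}\label{sec:proof}

In view of Proposition~\ref{prop:principal}, the quadratic estimate
\eqref{eq:QE}, and with it Theorem~\ref{thm:Kato}, follows from the next
statement applied to $F=\gradx f$.

\begin{prop}\label{prop:embedding}
For all $F\in(\Lmu)^n$,
\[
  \sum_\lambda q_\lambda(F)^2\lesssim\|F\|^2.
\]
\end{prop}

We first construct test functions and then prove
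Proposition~\ref{prop:embedding}.

\subsection{Test functions}
We only need to prescribe one average at one point.

\begin{lem}\label{lem:test}
For every $\lambda\in\Lambda$, $z\in\ree$ and unit vector $\xi\in\IC^n$ there
is $F\in(\Lmu)^n$ such that
\[
  |P_\lambda F(z)-\xi|\le\frac12,\qquad
  \|F\|^2+\sum_{\nu<\lambda}q_\nu(F)^2
  \lesssim\frac{\lambda^{n+2}}{\sigma_\lambda(z)}.
\]
\end{lem}

\begin{proof}
Let $\ell(x,t)\coloneqq c_n(\xi\cdot x)p(x,t)$, where
$c_n\coloneqq2/\int x_1^2p^2\dd x\dd t$. Integration by parts and symmetry
give $P_1\gradx\ell(0)=\frac12\int x\,p\,\ell\dd x\dd t=\xi$. By scaling,
$L\coloneqq\lambda^{n+3}\ell_\lambda(\cdot-z)$ satisfies
\[
  P_\lambda\gradx L(z)=\xi,\qquad
  \|\ID L\|^2=\lambda^{n+2}(\phi_\lambda*w)(z),
\]
where $\phi\coloneqq|\ID\ell|^2$ is even. It is also admissible, uniformly in
$\xi$, because $\ell$ is the product of Schwartz functions of $x$ and of $t$.

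For $\eps\in(0,1)$ we put $f\coloneqq\cE_{\eps\lambda}L\in\dom(\cH)$ and
$F\coloneqq\gradx f$. Since $\cH f=(\eps\lambda)^{-2}(L-f)$, we obtain from
\eqref{eq:resolvent} that
\begin{equation}\label{eq:test}
  (\eps\lambda)^{-1}\|f-L\|+\|\ID f\|+\eps\lambda\|\cH f\|\lesssim\|\ID L\|.
\end{equation}
Let $\tilde\phi\coloneqq|\gradx p|^2$. The Cauchy--Schwarz inequality,
\eqref{eq:test} and \eqref{eq:A2} yield
\begin{align*}
  |P_\lambda F(z)-\xi|^2
  &=\lambda^{-2}|(\gradx p)_\lambda*(f-L)(z)|^2\\
  &\le\lambda^{-n-4}(\tilde\phi_\lambda*w^{-1})(z)\,\|f-L\|^2\\
  &\lesssim\eps^2(\tilde\phi_\lambda*w^{-1})(z)\,(\phi_\lambda*w)(z)
  \lesssim\eps^2.
\end{align*}
We fix a structural $\eps$ so small that the first claim holds. Next,
$\|\Theta_\nu f\|=\nu\|\cE_\nu\cH f\|\le\nu\|\cH f\|$. Thus
Proposition~\ref{prop:principal} and \eqref{eq:test} give
\[
  \|F\|^2+\sum_{\nu<\lambda}q_\nu(F)^2
  \lesssim\|\ID f\|^2+\lambda^2\|\cH f\|^2\lesssim\|\ID L\|^2.
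\]
Finally, $\|\ID L\|^2\lesssim\lambda^{n+2}/\sigma_\lambda(z)$ by \eqref{eq:A2}.
\end{proof}

\subsection{The Riccati recursion: proof of Proposition~\ref{prop:embedding}}
We use the following form of the Cauchy--Schwarz inequality.

\begin{lem}\label{lem:convex}
Let $\Pi$ be convolution with a probability density. Let $V$ and $G$ be
measurable functions with values in the positive definite $n\times n$ matrices
and in $\IC^n$, such that $\Pi|V|$ and $\Pi|G|$ are finite. Then, at every
point,
\[
  (\Pi V)^{-1}[\Pi G]\le\Pi\big(V^{-1}[G]\big).
\]
In particular, $|\Pi G|^2/\Pi v\le\Pi(|G|^2/v)$ for scalar $v>0$.
\end{lem}

\begin{proof}
For $\eta\in\IC^n$, expanding $V[\eta-V^{-1}G]\ge0$ gives
$2\Re(G\cdot\overline\eta)-V[\eta]\le V^{-1}[G]$. Apply $\Pi$, evaluate at
$z$, and choose $\eta=(\Pi V(z))^{-1}\Pi G(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embedding}]
The operator $\Pi_\lambda\coloneqq e^{3\lambda^2\Delta_x+15\lambda^4\partial_t^2}$
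is convolution with a Gaussian probability density bounded by
$\lambda^{-n-2}$. It satisfies $P_{2\lambda}=\Pi_\lambda P_\lambda$, and in
particular $\sigma_{2\lambda}=\Pi_\lambda\sigma_\lambda$.

Fix $\lambda_0\in\Lambda$. No constant below depends on it. For dyadic
$\lambda\ge\lambda_0$ we define matrix-valued functions by
\begin{equation}\label{eq:riccati}
  W_{\lambda_0}\coloneqq\sigma_{\lambda_0}I,\qquad
  V_\lambda\coloneqq(W_\lambda^{-1}+\Gamma_\lambda)^{-1},\qquad
  W_{2\lambda}\coloneqq\Pi_\lambda V_\lambda.
\end{equation}
By induction, they are well defined at every point and
\begin{equation}\label{eq:upper}
  0<V_\lambda\le W_\lambda\le\sigma_\lambda I.
\end{equation}
At the initial scale, Lemma~\ref{lem:convex} with $v=w^{-1}$ gives
\begin{equation}\label{eq:initial}
  \int_\ree\frac{|P_{\lambda_0}F|^2}{\sigma_{\lambda_0}}\dd z
  \le\int_\ree P_{\lambda_0}(|F|^2w)\dd z=\|F\|^2\qquad(F\in(\Lmu)^n).
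\end{equation}

\medskip\noindent\textbf{Step 1: The lower bound.}
We claim that there is a structural $c>0$ such that
\begin{equation}\label{eq:lower}
  V_\lambda\ge c\,\sigma_\lambda I\qquad(\lambda\ge\lambda_0).
\end{equation}
For any $F\in(\Lmu)^n$, put $e_\lambda\coloneqq W_\lambda^{-1}[P_\lambda F]$.
By Lemma~\ref{lem:convex} and \eqref{eq:riccati},
\[
  e_{2\lambda}\le\Pi_\lambda\big(V_\lambda^{-1}[P_\lambda F]\big)
  =\Pi_\lambda\big(e_\lambda+\Gamma_\lambda[P_\lambda F]\big).
\]
Integrating and iterating from \eqref{eq:initial}, we get
$\int e_\lambda\dd z\le\|F\|^2+\sum_{\nu<\lambda}q_\nu(F)^2$. We use the
display once more, this time with the bound for the kernel of $\Pi_\lambda$.
The result is that, for all $\lambda>\lambda_0$, all $z$ and all $F$,
\[
  W_\lambda(z)^{-1}[P_\lambda F(z)]
  \le\Big(\frac2\lambda\Big)^{n+2}
  \Big(\|F\|^2+\sum_{\nu<\lambda}q_\nu(F)^2\Big).
\]
Now fix $\lambda$ and $z$. Let $\xi$ be a unit eigenvector for the largest
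eigenvalue $\omega$ of $W_\lambda(z)^{-1}$, and take $F$ from
Lemma~\ref{lem:test}. The left-hand side is at least
$\omega|P_\lambda F(z)\cdot\overline\xi|^2\ge\omega/4$, and the right-hand
side is $\lesssim1/\sigma_\lambda(z)$. Hence
$W_\lambda^{-1}\lesssim\sigma_\lambda^{-1}I$, which also holds for
$\lambda=\lambda_0$. Adding \eqref{eq:Gamma} and inverting proves
\eqref{eq:lower}.

\medskip\noindent\textbf{Step 2: The decrease of the trace.}
We drop the index $\lambda$. From $V^{-1}-W^{-1}=\Gamma$ we obtain
$W-V=V\Gamma W=W\Gamma V$, and therefore
\[
  W-V=V\Gamma V+V\Gamma W\Gamma V\ge V\Gamma V.
\]
Since $\tr(V\Gamma V)=\tr(\Gamma^{1/2}V^2\Gamma^{1/2})$, it follows from
\eqref{eq:lower} that
\begin{equation}\label{eq:trace}
  \tr W_\lambda-\tr V_\lambda\ge c^2\sigma_\lambda^2\tr\Gamma_\lambda.
\end{equation}

\medskip\noindent\textbf{Step 3: Telescoping.}
Consider the scalar functions
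\[
  \alpha_\lambda\coloneqq(n+1)\sigma_\lambda-\tr W_\lambda,\qquad
  \beta_\lambda\coloneqq(n+1)\sigma_\lambda-\tr V_\lambda.
\]
By \eqref{eq:riccati} and \eqref{eq:upper},
\[
  \alpha_{2\lambda}=\Pi_\lambda\beta_\lambda,\qquad
  \sigma_\lambda\le\alpha_\lambda\le\beta_\lambda\le(n+1)\sigma_\lambda.
\]
With $c'\coloneqq c^2/(n+1)^2$, estimate \eqref{eq:trace} gives
\[
  \frac1{\alpha_\lambda}-\frac1{\beta_\lambda}
  =\frac{\tr W_\lambda-\tr V_\lambda}{\alpha_\lambda\beta_\lambda}
  \ge c'\tr\Gamma_\lambda.
\]
Let $F\in(\Lmu)^n$ be arbitrary. By the scalar case of Lemma~\ref{lem:convex}
and $\Gamma_\lambda\le(\tr\Gamma_\lambda)I$,
\begin{align*}
  \int_\ree\frac{|P_{2\lambda}F|^2}{\alpha_{2\lambda}}\dd z+c'q_\lambda(F)^2
  &\le\int_\ree\Big(\frac1{\beta_\lambda}+c'\tr\Gamma_\lambda\Big)
  |P_\lambda F|^2\dd z\\
  &\le\int_\ree\frac{|P_\lambda F|^2}{\alpha_\lambda}\dd z.
\end{align*}
For $\lambda=\lambda_0$ the last integral is at most $\|F\|^2$ by
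\eqref{eq:initial}. Summation therefore yields
\[
  c'\sum_{\lambda\ge\lambda_0}q_\lambda(F)^2\le\|F\|^2.
\]
Letting $\lambda_0\to0$ proves Proposition~\ref{prop:embedding} and hence
Theorem~\ref{thm:Kato}.
\end{proof}

\end{document}
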